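# Volume preserving mean curvature flow in all rank one symmetric spaces of noncompact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabezas-Rivas and Miquel proved that the volume preserving mean curvature flow deforms every closed horospherically convex hypersurface of real hyperbolic space to a geodesic sphere. We prove this in the complex, quaternionic and Cayley hyperbolic spaces, with no pinching, symmetry or smallness assumption. A main step is to show that horospherically convex hypersurfaces of constant mean curvature are geodesic spheres. We also show that an arbitrarily small violation of the hypothesis allows finite time singularities. In real hyperbolic space we find the exact lower bound on sectional curvature that guarantees convergence, and we show that strict convexity does not suffice.

## 1. Introduction

Let $N=\mathbb KH^m$, $m\ge2$, be the hyperbolic space over $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$ (with $m=2$ for $\mathbb O$). Normalize its maximal sectional curvature to be $-1$. Put
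$$n+1=\dim N\ge 3,\qquad q=\dim_{\mathbb R}\mathbb K-1,$$
so that $n\ge 2q+1$. All hypersurfaces are smooth and connected. We write $\nu$ for the unit normal, $A=D\nu$ for the shape operator, $H=\operatorname{tr}A$, and $\bar H$ for the average of $H$. We study
$$\partial_tF=(\bar H-H)\nu. \tag{1}$$

Let $B$ be the shape operator of the horosphere with outer normal $\nu$. It has eigenvalues $1$ and $2$, with multiplicities $n-q$ and $q$. A hypersurface is **h-convex** if $A\ge B$. By Lemma 4, a closed hypersurface is h-convex exactly when it bounds a domain with a supporting horoball at each boundary point.

### Previous results

Huisken [Hu87] proved convergence of (1) for strictly convex hypersurfaces of Euclidean space. Cabezas-Rivas and Miquel [CM] proved it for h-convex hypersurfaces of $\mathbb RH^{n+1}$. The weakest curvature hypothesis known to suffice there is due to Andrews, Chen and Wei.

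**Theorem** ([ACW, Theorem 1.2], for the speed $H$). *If $M_0\subset\mathbb RH^{n+1}$, $n\geq2$, is closed and embedded and has positive sectional curvature, then (1) exists for all time, keeps positive sectional curvature, and converges smoothly and exponentially to a geodesic sphere.*

The same hypothesis is used for other speeds in [LWZZ]. Wei, Yang and Zhou [WYZ] record the open question of whether strict convexity suffices for volume preserving flows in $\mathbb RH^{n+1}$. They answer it positively for powers of the Gauss curvature.

For $\mathbb K\neq\mathbb R$, the flow has been studied for special tubes [Ko]. I know of no convergence theorem there under a convexity hypothesis alone. One obstacle is that Alexandrov reflection is not available to identify the limit. Closed embedded constant mean curvature hypersurfaces of $\mathbb CH^m$ are known to be spheres if they are Hopf [Wa] or stable [Ka]. The preprint [Ka] also treats isoperimetric regions for every $\mathbb K$. An Alexandrov-type theorem for $\mathbb CH^2$ is stated in [FFR], to which an erratum was published. None of these results is used below.

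### New results

**Theorem 1.** *Let $M_0$ be a closed h-convex hypersurface of $N$. Then the solution of (1) exists for all $t\ge0$ and remains embedded and h-convex. It converges exponentially, in every $C^k$ norm, to a geodesic sphere enclosing the same volume as $M_0$.*

**Theorem 2.** *A closed h-convex hypersurface of constant mean curvature in $N$ is a geodesic sphere.*

**Theorem 3.**

*(a) If $M_0\subset \mathbb RH^{n+1}$ is closed and embedded and has nonnegative sectional curvature, then (1) exists for all time and converges smoothly and exponentially to a geodesic sphere.*

*(b) For every $N$ and every $\delta>0$ there is a closed embedded hypersurface with $|A-B|\le\delta$ for which the curvature of the solution of (1) blows up in finite time.*

For $\mathbb K=\mathbb R$, Theorem 1 is the theorem of [CM] and Theorem 2 is classical. Their new content is the other three families.

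Theorem 3(b) shows that $A\ge B$ cannot be relaxed to $A\ge B-\delta I$ in any of these spaces. For $\mathbb K=\mathbb R$ the examples have principal curvatures in $[1-\delta,1+\delta]$, and hence sectional curvature at least $-2\delta$. So the bound in (a) is optimal, and the question in [WYZ] has a negative answer for the mean curvature.

### Borrowed ideas

Section 3 uses Andrews' idea [An] of extending a null vector in a nonparallel way in the tensor maximum principle. The divergence identity of Section 4 is modelled on the Jerison–Lee identity in CR geometry [JL]. Section 5 follows the outline of [CM], including Tso's method [Ts] and an inradius estimate in the spirit of [BM].

We use the following standard facts about (1). It has a unique short time solution. A bound for $|A|$ on $[0,T)$ gives bounds for all $|\nabla^kA|$ that do not depend on $T$, and then the flow extends past $T$ if $T<\infty$. See [Hu86, §7], [Hu87, §4] and [CM, §4].

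## 2. The ambient geometry

We write $D$ for the connection and gradient of $N$, and $\nabla$ for those of a hypersurface. The symbol $\top$ denotes the tangential part of a vector, or the compression of an endomorphism to the tangent space.

### Lines

Each nonzero tangent vector $v$ lies in a unique $\mathbb K$-line $L_v$, of real dimension $q+1$. Let $\Pi(v)$ be $|v|^2$ times the orthogonal projection onto $L_v$. The curvature of $N$ is given by
$$-R(\cdot,v)v=|v|^2I+3\Pi(v)-4\,v\otimes v \tag{2}$$
(see [Mo, §19] for these spaces). We derive the algebra we need from these facts, so the Cayley plane needs no separate treatment.

By (2), $\Pi(v)$ is quadratic in $v$. Its polarization $\Pi(v,w)$ is a parallel tensor, and
$$\langle\Pi(v,w)x,y\rangle=\langle\Pi(x,y)v,w\rangle. \tag{3}$$
In particular, $w\perp L_v$ implies $L_w\perp L_v$.

For a unit vector $\nu$, put $\mathfrak v=L_\nu^\perp$ and $\mathfrak z=L_\nu\cap\nu^\perp$. **We write $Y_1$ and $Y_2$ for the components of a vector $Y$ in $\mathfrak v$ and $\mathfrak z$.** Let $PY=Y_2$, so that $B=I+P$.

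For $Y\perp\nu$, let $C_Y=2\Pi(\nu,Y)$. This is the derivative of the projection $\Pi(\nu)$ in the direction $Y$. It therefore depends only on $Y_1$, and it maps $L_\nu$ into $\mathfrak v$ and $\mathfrak v$ into $L_\nu$.

For $v\in\mathfrak v$, expand $\Pi(x)x=|x|^2x$ and $\Pi(x)^2=|x|^2\Pi(x)$ at $x=\nu+sv$. This gives
$$C_v\nu=v,\qquad C_vv=|v|^2\nu,\qquad C_v^2=|v|^2\Pi(\nu)+\Pi(v).$$
For $z\in\mathfrak z$ and $v,w\in\mathfrak v$, set $J_zv=C_vz$, and define $[v,w]\in\mathfrak z$ by $\langle[v,w],z\rangle=\langle J_zv,w\rangle$. Then $J_z$ is skew on $\mathfrak v$, and
$$|J_zv|=|z||v|,\qquad C_vw=\langle v,w\rangle\nu+[v,w],\qquad \langle\Pi(v)w,w\rangle=\langle v,w\rangle^2+|[v,w]|^2. \tag{4}$$

### The Codazzi equation

On any hypersurface, $\nabla_YP=C_{AY}^\top$. Also $\operatorname{div}A=\nabla H$, because $N$ is Einstein. On a horosphere $A=I+P$, so $\nabla_YA=C_Y^\top$ there.

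Put $\mathcal T_Y=\nabla_YA-C_Y^\top$. Subtracting the Codazzi equation of the tangent horosphere from that of the hypersurface shows that $\langle\mathcal T_YY',Y''\rangle$ is totally symmetric. For constants $a,b$ with $ab=1$, the tensor $S=A-aI-bP$ then satisfies
$$\nabla_YS=\mathcal T_Y-b\,C_{SY}^\top. \tag{5}$$

### Distance and Busemann functions

The geodesic sphere of radius $r$ has $A=\coth r\,I+\tanh r\,P$. Its mean curvature $H(r)=(n-q)\coth r+2q\coth 2r$ decreases from $\infty$ to $h:=n+q$.

Let $\rho$ be the distance from a point, let $V=\cosh^2\rho$, and let $\beta$ be a Busemann function. Then
$$D^2V=2VI+2\sinh^2\!\rho\;\Pi(D\rho),\qquad D^2e^{2\beta}=2e^{2\beta}\big(I+\Pi(D\beta)\big). \tag{6}$$

We have $D_Y(e^\beta D\beta)=e^\beta(Y+PY)$, where $P$ refers to $D\beta$. Hence $D_Y\Pi(e^\beta D\beta)=2e^{2\beta}\Pi(D\beta,Y)$. Together with (3) and (6), this shows that $f=e^{2\beta}$ satisfies $f'''=4f'$ along unit speed geodesics. So if $D\beta(x)=\nu$ and $|e|=1$,
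$$e^{2\beta(\exp_xse)-2\beta(x)}=\cosh^2s+2\langle\nu,e\rangle\sinh s\cosh s+|\Pi(\nu)e|^2\sinh^2s. \tag{7}$$

For a point $x$ of a hypersurface, let $\beta_x$ be the Busemann function with $\beta_x(x)=0$ and $D\beta_x(x)=\nu(x)$.

**Lemma 4.** *A closed immersed hypersurface $M$ with $A\ge B$ is embedded. It bounds the convex body $\Omega=\bigcap_{x\in M}\{\beta_x\le0\}$, with outer normal $\nu$. If the smallest ball containing $\Omega$ has centre $p$ and radius $R$, then*
$$\beta_x(p)\le-\log\cosh R\qquad\text{for all }x\in M. \tag{8}$$
*In particular, $\Omega$ contains the ball of radius $\log\cosh R$ about $p$.*

*Proof.* For a unit vector $Y$, let $\mathcal N_Y(\xi)=|\xi|+|\Pi(Y)\xi|^2/|\xi|$, with $\mathcal N_Y(0)=0$. On a great circle this function has the form $g=1+c_0+c_1\cos(2\vartheta-\vartheta_0)$ with $|c_1|\le\min(c_0,\frac12)$. Thus $g''+g\ge0$, so $\mathcal N_Y$ is convex and therefore subadditive. By (3) and (6),
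$$D^2e^{2\beta}(Y,Y)=\mathcal N_Y(De^{2\beta}),\qquad D^2V(Y,Y)>\mathcal N_Y(DV).$$

Fix $x\in M$, centre $V$ at $x$, and put $f=e^{2\beta_x}-\varepsilon V$. For small $\varepsilon>0$, we have $Df\ne0$ and $0<D^2f(Y,Y)<\mathcal N_Y(Df)$ along $M$.

At a critical point of $f|_M$ we have $Df=\pm|Df|\nu$, and the Hessian of $f|_M$ is $D^2f\mp|Df|A$. For tangent $Y$ we have $\mathcal N_Y(\nu)=\langle BY,Y\rangle$. So this Hessian is negative definite for the upper sign and positive definite for the lower sign.

A Morse function with only indices $0$ and $n\ge2$ on a closed connected manifold has exactly one local maximum. Hence $x$ is the unique maximum point of $f|_M$. Since $x$ is arbitrary, the immersion is injective. Letting $\varepsilon\to0$ gives $\beta_x\le0$ on $M$, and thus on the enclosed domain $\Omega$. Conversely, a point outside $\Omega$ has $\beta_x>0$ when $x$ is its nearest point on $M$.

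Since $R$ is minimal, some point $\exp_p(Re)\in\Omega$ with $|e|=1$ satisfies $\langle e,D\beta_x(p)\rangle\ge0$. Then (7) gives $1\ge e^{2\beta_x(p)}\cosh^2R$. ∎

## 3. Preservation of h-convexity

**Proposition 5.** *For any continuous function $\phi(t)$, a smooth flow $\partial_tF=(\phi-H)\nu$ of closed hypersurfaces preserves $A\ge B$.*

*Proof.* Fix a unit tangent vector $v$ and put $\Lambda=(\Pi(v)-v\otimes v)^\top\ge0$. Let $\nabla_t$ be the covariant time derivative. Insert (2) and $DR=0$ into the evolution equation of [Hu86, Theorem 3.4], and add the Riccati term produced by $\phi$. The result is
$$\begin{aligned}\langle(\nabla_t-\Delta)A\,v,v\rangle={}&(|A|^2+n+3q)\langle Av,v\rangle-2H-6\langle Av,Pv\rangle\\&-6\operatorname{tr}(A\Lambda)-\phi\,(|Av|^2-|Bv|^2).\end{aligned} \tag{9}$$
Next differentiate $I+3P=-R(\cdot,\nu)\nu$, using $D_Y\nu=AY$ and $D_t\nu=\nabla H=\operatorname{div}A$. This gives
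$$\langle(\nabla_t-\Delta)P\,v,v\rangle=2|A|^2|v_2|^2-2\operatorname{tr}(A^2\Lambda)-2\langle A^2v,Pv\rangle. \tag{10}$$

Put $S=A-B$. Let $\mathcal R(S,v)$ be the right side of (9) minus that of (10), viewed as a polynomial in $S$. Horospheres give solutions with $S\equiv0$, so $\mathcal R(0,v)=0$. If $Sv=0$, the $\phi$ term vanishes, and expanding gives
$$\mathcal R(S,v)=|v_1|^2|S|^2+2\operatorname{tr}(S^2\Lambda)+\mathcal L(S),$$
where
$$\mathcal L(S)=2|v_1|^2\operatorname{tr}(BS)-2\operatorname{tr}S-6\operatorname{tr}(S\Lambda)+4\operatorname{tr}(SB\Lambda)+2\langle Sv_2,v_2\rangle .$$

The term $\mathcal L$ can be negative. We cancel it by a suitable extension of $v$. Define
$$\Gamma Y=C_Y^\top v+J_{Y_2}v_1=J_{v_2}Y_1+[Y_1,v_1]+J_{Y_2}v_1 .$$
Then $\langle\Gamma Y,Y\rangle=0$, so $\Gamma$ is skew. For an orthonormal tangent basis $e_i$, put
$$\mathcal G(S)=4\sum_i\langle C_{Se_i}v,\Gamma e_i\rangle-2\sum_i\langle S\Gamma e_i,\Gamma e_i\rangle .$$

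We claim that $\mathcal L+\mathcal G=0$. By linearity it suffices to take $S=E\otimes E$. The two terms of $\mathcal L$ that contain $\Lambda$ then add up to $2\langle\Lambda E_2,E_2\rangle-2\langle\Lambda E_1,E_1\rangle$. By (3) and (4),
$$\langle\Lambda E_2,E_2\rangle=|v_2|^2|E_2|^2-\langle v_2,E_2\rangle^2,\qquad\langle\Lambda E_1,E_1\rangle=|[E_1,v_1]|^2 .$$
Therefore
$$\begin{aligned}\mathcal L(S)&=2|v_1|^2|E_2|^2-2|v_2|^2|E_1|^2-2|[E_1,v_1]|^2\\&=2|J_{E_2}v_1|^2-2|C_E^\top v|^2 .\end{aligned}$$
On the other hand,
$$\mathcal G(S)=4\langle C_E^\top v,\Gamma E\rangle-2|\Gamma E|^2=2|C_E^\top v|^2-2|J_{E_2}v_1|^2 .$$
This proves the claim. Hence
$$\mathcal R(S,v)+\mathcal G(S)\ge0\qquad\text{whenever }Sv=0. \tag{11}$$

On a compact time interval, let $\tilde S=S+\varepsilon e^{Ct}I$, with $\varepsilon$ so small that $\varepsilon e^{Ct}\le1$. Suppose $\tilde S$ first acquires a unit null vector $v$ at some point and time. Extend $v$ locally so that $\nabla_Yv=\Gamma Y$ at that point. Then, at that point,
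$$\begin{aligned}0&\ge(\partial_t-\Delta)\langle\tilde Sv,v\rangle\\&=C\varepsilon e^{Ct}+\mathcal R(S,v)-4\sum_i\langle(\nabla_iS)v,\Gamma e_i\rangle-2\sum_i\langle\tilde S\Gamma e_i,\Gamma e_i\rangle .\end{aligned}$$
Apply (5) with $a=b=1$. The term in $\mathcal T$ vanishes, because $\mathcal T$ is symmetric and $\Gamma$ is skew. Replacing $S$ by $\tilde S$ in the remaining terms costs at most $C'\varepsilon e^{Ct}$, where $C'$ does not depend on $C$ or $\varepsilon$. Now (11), applied to $\tilde S$, gives $0\ge C-C'$.

Choosing $C>C'$ gives a contradiction. So $\tilde S>0$, and we let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 2

Take $p$ and $R$ as in Lemma 4. At a point where $M$ touches its circumsphere, $H\ge H(R)$. Hence $H=H(r)$ for a unique $r\in(0,R]$. In this section put
$$a=\coth r,\qquad b=\tanh r,\qquad \epsilon=1-b^2,\qquad S=A-aI-bP,$$
so that $\operatorname{tr}S=0$.

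It suffices to prove $S=0$. In that case the Jacobi equation shows that $x\mapsto\exp_x(-r\nu)$ has zero differential, so $M$ is a sphere of radius $r$. We will construct a vector field on $M$ whose divergence is a negative definite quadratic form in $S$.

### 4.1. The vector field

Let $\rho=d(p,\cdot)$ and $V=\cosh^2\rho$. Put $X=\frac12DV$ and $K=\Pi(\sinh\rho\,D\rho)=\Pi(X)/V$. Then
$$D_YX=VY+KY,\qquad D_YK=2\Pi(X,Y).$$
The first formula is (6). The second holds because $D_Y(\sinh\rho\,D\rho)-\cosh\rho\,Y$ lies in $L_{D\rho}\cap D\rho^\perp$.

On $M$ define
$$u=\langle X,\nu\rangle,\qquad\ell=\langle K\nu,\nu\rangle,\qquad\sigma=au-\ell,\qquad\mu=aV-u-a\sigma,$$
$$U=(aX-K\nu)^\top,\qquad G=K^\top+\sigma I.$$

By (3), $\Pi(e)K\Pi(e)=\langle Ke,e\rangle\Pi(e)$ for every unit vector $e$. Differentiating this at $e=\nu$ in a direction $v\in\mathfrak v$ gives $\langle Kv,z\rangle=-\langle K\nu,J_zv\rangle$ for $z\in\mathfrak z$. Thus
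$$(K\nu)_2=0,\qquad U_2=aX_2,\qquad Kz=\ell z+J_z(K\nu)_1. \tag{12}$$
For tangent $Y'$, (3) also gives $\langle2\Pi(X,Y)\nu,Y'\rangle=\langle C_{Y'}X,Y\rangle$. Taking $Y$ tangent, and then $Y=X$, we obtain
$$(2\Pi(X,Y)\nu)^\top=uY_1-J_{X_2}Y_1-J_{Y_2}X_1,\qquad V(K\nu)_1=uX_1-J_{X_2}X_1. \tag{13}$$

Differentiating $U$ gives
$$\nabla_YU=aVY-K^\top(SY+bY_2)-(2\Pi(X,Y)\nu)^\top-\sigma AY.$$
By (12), (13) and $b(\ell+\sigma)=u$, this becomes
$$\nabla_YU=\mu Y-GSY+b\,(J_{Y_2}U_1+J_{U_2}Y_1). \tag{14}$$

### 4.2. The divergence identity

Write $S=\begin{pmatrix}\Sigma&W\\W^*&Z\end{pmatrix}$ on $\mathfrak v\oplus\mathfrak z$. Norms of matrices are Hilbert–Schmidt norms. Let $e_i$ be an orthonormal basis adapted to this splitting, and let $z_j$ be its members in $\mathfrak z$. Put
$$\alpha=\operatorname{tr}Z,\qquad\theta=\sum_jJ_{z_j}Wz_j,\qquad\Theta=\sum_iJ_{(Se_i)_2}(Se_i)_1 .$$
Both $\theta$ and $\Theta$ lie in $\mathfrak v$.

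**Lemma 6.** *The following identities hold:*
$$\begin{aligned}
\operatorname{div}(SU)&=-2b\langle\theta,U\rangle-\operatorname{tr}(SGS),\\
\operatorname{div}(SPU)&=a\langle\theta,U\rangle+\alpha\mu-au|PS|^2+a\langle\Theta,X\rangle,\\
\operatorname{div}(PSU-\alpha U)&=2a\epsilon\langle\theta,U\rangle-(n-1)\alpha\mu+3\langle S\theta,U\rangle\\&\qquad-\operatorname{tr}(PSGS)+\alpha\operatorname{tr}(GS).
\end{aligned}$$

*Proof.* We have $\operatorname{div}P=\sum_iC_{Ae_i}^\top e_i=\theta$, since the brackets cancel by the symmetry of $A$. Hence $\operatorname{div}S=-b\theta$. By (14),
$$\sum_i\langle\nabla_iU,Se_i\rangle=-\operatorname{tr}(SGS)-b\langle\theta,U\rangle .$$
This proves the first identity.

For the second, note that $\langle\operatorname{div}S,PU\rangle=0$. Since $(Ae_i)_1=a(e_i)_1+(Se_i)_1$,
$$\sum_i\langle(\nabla_iP)U,Se_i\rangle=a\langle\theta,U\rangle+\langle\Theta,U\rangle .$$
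By (14) and (12),
$$\sum_i\langle\nabla_iU,PSe_i\rangle=\alpha\mu-(\ell+\sigma)|PS|^2+\langle\Theta,K\nu\rangle .$$
Adding these two formulas proves the second identity.

For the third, we have
$$\operatorname{div}(PSU)=\langle\theta,SU\rangle+\sum_j\langle(\nabla_{z_j}S)U,z_j\rangle+\sum_j\langle\nabla_{z_j}U,Sz_j\rangle,$$
$$\operatorname{div}(\alpha U)=\sum_j\langle(\nabla_US)z_j,z_j\rangle+\operatorname{tr}(SC_{AU}^\top)+\alpha\operatorname{div}U .$$
By (5), the difference of the two sums containing $\nabla S$ is $-b\langle\theta,U\rangle$. The remaining terms are
$$\sum_j\langle\nabla_{z_j}U,Sz_j\rangle=\alpha\mu-\operatorname{tr}(PSGS)-b\langle\theta,U\rangle,$$
$$\operatorname{tr}(SC_{AU}^\top)=-2\langle\theta,aU+SU\rangle,\qquad\operatorname{div}U=n\mu-\operatorname{tr}(GS).$$
Since $a-b=a\epsilon$, the third identity follows. ∎

Set
$$\lambda=\frac{2b^2}{n-1+2\epsilon},\qquad k=(n-1)a\lambda=2b-2a\epsilon\lambda .$$
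Combine the three identities with weights $1$, $(n-1)\lambda$ and $\lambda$. All terms linear in $S$ cancel, and we obtain
$$\operatorname{div}\big(SU+(n-1)\lambda SPU+\lambda(PSU-\alpha U)\big)=-\mathcal Q, \tag{15}$$
where
$$\begin{aligned}\mathcal Q={}&\operatorname{tr}(SGS)+k\big(u|PS|^2-\langle\Theta,X\rangle\big)\\&+\lambda\big(\operatorname{tr}(PSGS)-\alpha\operatorname{tr}(GS)-3\langle S\theta,U\rangle\big).\end{aligned}$$
Thus $\int_M\mathcal Q=0$. It remains to show that $\mathcal Q>0$ wherever $S\ne0$.

### 4.3. Consequences of h-convexity

Fix a point of $M$. Divide $X,K,u,\ell,\sigma,U,G$ and $\mathcal Q$ by $V$, keeping their names. Put
$$\tau=|X|=\tanh\rho,\qquad c=u/\tau,\qquad y=|X_1|,\qquad\zeta=|X_2|,\qquad\gamma=\sqrt{(a-u)^2+\zeta^2}.$$
Now $K=\Pi(X)$ and $\ell=u^2+\zeta^2=\tau^2-y^2$. By (13), $|U_1|=\gamma y$.

Apply (7) to the geodesic from our point to $p$, and use (8) and $r\le R$. This gives
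$$(1-u)^2+\zeta^2\le(1-\tanh^2R)(1-\tau^2)\le\epsilon(1-\tau^2). \tag{16}$$

**Lemma 7.** *We have:*

1. *$\tau^2\le u$, $\ \sigma\ge(a-1)u+y^2>0$, and $u\ge b^2/2$;*
2. *$\zeta\le a\epsilon u$;*
3. *$b\gamma\le2\sqrt{\epsilon/3}$;*
4. *$b^2y^2\le\frac23u\sigma$.*

*Proof.* 1. By (16), $1-u\le1-\tau\tanh R$. So $c\ge\tanh R\ge\max(b,\tau)$, and thus $u\ge\tau^2$. The bound on $\sigma$ follows from $\sigma=au-\tau^2+y^2$. Finally, (16) gives $u\ge1-\sqrt\epsilon\ge b^2/2$.

2. Use (16), $\tau^2\ge u^2+\zeta^2$ and $2u-b^2\le a^2u^2$ to get
$$(1+\epsilon)\zeta^2\le2u-b^2-(1+\epsilon)u^2\le(a^2-1-\epsilon)u^2=a^2\epsilon^2u^2 .$$

3. By (16), $\gamma\le a-1+\sqrt\epsilon$. With $s=\sqrt{(1-b)/(1+b)}\in(0,1)$,
$$\frac{b\gamma}{\sqrt\epsilon}\le s+b=1+\frac{s(1-s)^2}{1+s^2}\le\frac{31}{27}<\frac2{\sqrt3}.$$

4. We may assume $y>0$. We have $y^2\le\tau^2-u^2$, $\ au\ge\tau^2$, $\ a\ge1/c$ and $u\le c^2$. Therefore
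$$\frac{u\sigma}{y^2}\ge u\Big(1+\frac{au-\tau^2}{\tau^2-u^2}\Big)=\frac{c^2(a-u)}{1-c^2}\ge\frac{c(1+c+c^2)}{1+c}\ge\frac32c^2\ge\frac32b^2 .\qquad∎$$

### 4.4. Positivity of $\mathcal Q$

If $q=0$, then $\mathcal Q=\operatorname{tr}(SGS)\ge\sigma|S|^2$. Assume now $q\ge1$. Since $n-1\ge2q$,
$$\lambda(q+\epsilon)\le b^2,\qquad\lambda q\le\frac{kb}2,\qquad\frac b{1-b^2/2}\le k\le2b. \tag{17}$$

We have $\operatorname{tr}(GS)=\operatorname{tr}(K^\top S)$, $\ K^\top\ge0$, $\ \operatorname{tr}K^\top=q\tau^2+y^2\le qu+y^2$, and $\alpha^2\le q|Z|^2$. Cauchy–Schwarz gives
$$\lambda|\alpha\operatorname{tr}(GS)|\le\operatorname{tr}(SK^\top S)+\tfrac14\lambda^2q(qu+y^2)|Z|^2,$$
$$|\langle\Theta,X\rangle|\le y|W|(|\Sigma|+|Z|).$$

Next, $\langle S\theta,U\rangle=\langle\Sigma\theta,U_1\rangle+\langle\theta,WU_2\rangle$ and $|\theta|\le\sqrt q\,|W|$. Choose the basis so that $U_2$ is a multiple of one basis vector $z$. Since $J_zWz\perp Wz$,
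$$|\langle\theta,Wz\rangle|\le|Wz|\sqrt{(q-1)(|W|^2-|Wz|^2)}\le\tfrac12\sqrt{q-1}\,|W|^2 .$$
Hence
$$|\langle S\theta,U\rangle|\le\sqrt q\,\gamma y|\Sigma||W|+\tfrac12\sqrt{q-1}\,a\zeta|W|^2 .$$

Finally, $\operatorname{tr}(PSGS)\ge\sigma|PS|^2=\sigma(|W|^2+|Z|^2)$. Collecting these estimates,
$$\mathcal Q\ge\sigma|\Sigma|^2+c_W|W|^2+c_Z|Z|^2-c_*y|\Sigma||W|-ky|Z||W|, \tag{18}$$
where
$$\begin{aligned}c_*&=k+3\lambda\sqrt q\,\gamma,\\ c_Z&=(1+\lambda)\sigma+ku-\tfrac14\lambda^2q(qu+y^2),\\ c_W&=(2+\lambda)\sigma+ku-\tfrac32\lambda\sqrt{q-1}\,a\zeta .\end{aligned}$$
We estimate these coefficients using Lemma 7 and (17).

*The coefficient $c_*$.* Since $2\sqrt{3q\epsilon}\le q+3\epsilon$,
$$c_*=2b+a\lambda(3\sqrt q\,b\gamma-2\epsilon)\le2b+a\lambda(q+\epsilon)\le3b .$$

*The coefficient $c_Z$.* We have $\frac14\lambda^2qy^2\le\lambda\sigma$ and $\frac14\lambda^2q^2\le kb^2/8$. So
$$c_Z\ge\big(a-1+k(1-b^2/8)\big)u\ge(a-1+b)u\ge u\ge b^2/2 .$$

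*The coefficient $c_W$.* Since $a-1\ge a\epsilon/2$ and $a^2\lambda\le1/q$,
$$\begin{aligned}\frac{c_W-2y^2}u&\ge2(a-1)+2b-\frac{3\epsilon}2\cdot\frac{b+\sqrt{q-1}}q\\&\ge2(a-1)+2b-\tfrac34\epsilon(1+b).\end{aligned}$$
The last step uses $b\le\frac12(1+b)$ if $q=1$, and $\sqrt{q-1}\le q/2$ if $q\ge2$. With $s=1-b$, the last expression equals
$$2+\frac{2s^2}{1-s}-\frac34s(2-s)^2\ \ge\ 2-3s+5s^2\ \ge\ \frac{31}{20}.$$

Combining the three estimates with Lemma 7(4),
$$\frac{c_*^2y^2}{4\sigma}+\frac{k^2y^2}{4c_Z}\le\frac32u+2y^2<c_W .$$
Completing squares in $|\Sigma|$ and $|Z|$ shows that the right side of (18) is positive definite. By (15), $S\equiv0$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

By Proposition 5 and Lemma 4, $M_t$ is h-convex and bounds a convex body $\Omega_t$ of constant volume. Let $r_0$ be the radius of a ball with this volume.

By Lemma 4, the circumradius $R_t$ satisfies $\log\cosh R_t\le r_0\le R_t$. So $\Omega_t$ lies between the balls of radii $\rho_*=\log\cosh r_0$ and $r_0+\log2$ about its circumcentre.

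### Long time existence

Fix $t_0$. Let $p$ be the circumcentre of $\Omega_{t_0}$, and let $\rho=d(p,\cdot)$. At a point of $M_t$ nearest to $p$, we have $\partial_t\rho\ge-H(\rho)$ as long as $p$ is interior to $\Omega_t$. So there is $t_*>0$, independent of $t_0$, such that $\Omega_t$ contains the ball of radius $\rho_*/2$ about $p$ for $t_0\le t\le t_0+t_*$, while the flow exists. On this interval $\rho\le2(r_0+\log2)$ on $M_t$.

Let $\Phi=\rho^2/2$ and $u=\langle D\Phi,\nu\rangle$. Convexity of $\beta_x$ gives $u(x)\ge-\beta_x(p)\ge\rho_*/2=:2c$. A direct computation gives
$$\begin{aligned}(\partial_t-\Delta)u&=|A|^2u+\bar H\,D^2\Phi(\nu,\nu)-2\langle A,D^2\Phi\rangle-\sum_i(D_{e_i}D^2\Phi)(e_i,\nu)\\&\ge|A|^2u-CH .\end{aligned}$$
Here we used $D^2\Phi\ge0$, $|A|\le H$ and $H\ge n$. Since $|A|^2\ge|B|^2=n+3q$, we also have
$$(\partial_t-\Delta)H=(H-\bar H)(|A|^2-n-3q)\le H|A|^2. \tag{19}$$
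Using $|A|^2\ge H^2/n$, we find that $w=H/(u-c)$ satisfies
$$(\partial_t-\Delta)w\le\frac{2\langle\nabla u,\nabla w\rangle}{u-c}+Cw^2-\frac{c^2}nw^3 .$$
The maximum principle gives both $w\le\max(\max w(t_0),C')$ and $w\le C'(1+(t-t_0)^{-1/2})$. Use the first bound with $t_0=0$, and the second with $t_0=t-t_*$ for later times.

Thus $H$, and hence $|A|$, is uniformly bounded. The flow therefore exists for all time, with uniform bounds on all $|\nabla^kA|$.

### Convergence modulo isometries

Let $f=H-\bar H$ and $E(t)=\int_{M_t}f^2$. By (19),
$$\frac d{dt}|M_t|=-E,\qquad E'=-2\int\big(|\nabla f|^2-(|A|^2-n-3q)f^2\big)-\int Hf^3. \tag{20}$$
So $E$ is integrable and has bounded derivative. Hence $E\to0$.

Move the circumcentres to a fixed point by isometries. The $M_t$ become radial graphs with radius bounded above and below, with $u\ge2c$, and with all $|\nabla^kA|$ bounded. They therefore form a precompact family in $C^\infty$.

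Every limit as $t\to\infty$ is h-convex and has constant mean curvature. By Theorem 2 it is a sphere, and its radius is $r_0$. So, modulo isometries, $M_t$ converges smoothly to this sphere.

### Exponential convergence

Put $b=\tanh r_0$. The Laplacian of the limit sphere is $(\Delta_{S^n}-b^2\Delta_{\rm fib})/\sinh^2r_0$, where $\Delta_{\rm fib}$ is the Laplacian along the Hopf fibres $S^q$. The operators $\Delta_{S^n}$ and $\Delta_{\rm fib}$ commute, since the fibres are totally geodesic [BB].

On spherical harmonics of degree $j\geq1$ we have $-\Delta_{\rm fib}\le j(j+q-1)$, with equality for $j=1$. So linear functions have eigenvalue
$$\lambda_1=\frac{n-qb^2}{\sinh^2r_0}=|A|^2-n-3q>0,$$
and all eigenvalues in degree $j\ge2$ are at least $j\lambda_1$. The linear functions are normal components of Killing fields of $N$.

On $M_t$ we have $\int f=0$. For each Killing field $\xi$ we also have $\int f\langle\xi,\nu\rangle=0$, since isometries preserve area and volume. By smooth closeness to the sphere,
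$$\int|\nabla f|^2\ge(2\lambda_1-o(1))E.$$
Then (20) gives $E'\le-\lambda_1E$ for large $t$.

Interpolation with the uniform derivative bounds shows that every $\sup|\nabla^kf|$ decays exponentially. Integrating $\partial_tF=-f\nu$, we see that $F(\cdot,t)$ itself converges exponentially in every $C^k$ norm. The limit is a sphere of radius $r_0$. ∎

## 6. Proof of Theorem 3

### Part (a)

By the Gauss equation, the principal curvatures satisfy $\kappa_i\kappa_j\ge1$ for $i\ne j$. Where $M_0$ touches an enclosing sphere, $A>I$. By connectedness $A>0$ on $M_0$, and this persists for a short time.

By (9) with $q=0$ and the operator concavity of the logarithm,
$$(\nabla_t-\Delta)\log A\ge(|A|^2+n)I-2HA^{-1}-\bar H(A-A^{-1}).$$
Let $f=\log(\kappa_1\kappa_2)$ be the sum of the two smallest eigenvalues of $\log A$. It is the minimum of the traces of $\log A$ over 2-planes. So, in the viscosity sense,
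$$\begin{aligned}(\partial_t-\Delta)f&\ge2(|A|^2+n)-2H(\kappa_1+\kappa_2)e^{-f}-\bar H(\kappa_1+\kappa_2)(1-e^{-f})\\&\ge2\sum_i(\kappa_i-\kappa_1)(\kappa_i-\kappa_2)-C|f|\ \ge\ -C|f| .\end{aligned}$$
Initially $f\ge0$ and $f\not\equiv0$. The strong maximum principle gives $f>0$ for small $t>0$. The theorem of [ACW] now applies. ∎

### Part (b)

We construct a dumbbell whose ends keep $\bar H$ close to $h=n+q$ in an integral sense while its neck shrinks.

**Axial functions.** Fix a geodesic line $\gamma$, with Busemann functions normalized by $\beta_\pm(\gamma(t))=\pm t$. Put
$$\psi=\tfrac12(\beta_++\beta_-)\ge0,\qquad s=\tfrac12(\beta_+-\beta_-).$$
Translations along $\gamma$ preserve $\psi$ and shift $s$. The geodesic symmetry at $\gamma(0)$ preserves $\psi$ and reverses the sign of $s$. The map $(\psi,s)$ is proper, since two horoballs with different centres have compact intersection.

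We have $D\psi\perp Ds$ and $|D\psi|^2+|Ds|^2=1$. Moreover $|Ds|=\sin(\vartheta/2)$, where $\vartheta$ is the angle subtended by the two ends of $\gamma$. In constant curvature $-\kappa^2$ this sine equals $e^{-\kappa\psi}$. The curvature of $N$ lies in $[-4,-1]$, so triangle comparison gives
$$e^{-2\psi}\le|Ds|\le e^{-\psi}. \tag{21}$$

**The initial hypersurface.** Take parameters $\rho_0$, $\ \rho_1\ge\rho_0+1$, $\ L$ and $L'$. Let $g$ be a smooth even function with $|g'|,|g''|\le1$ that behaves as follows on $[0,\infty)$:

- it equals $\rho_0$ on $[0,L]$;
- it then increases to $\rho_1$ and stays there on an interval of length $L'$;
- it then decreases, with $g'=-1$ wherever $g<\rho_0$.

Choose the shapes of the transitions independently of $L'$. Let $\Omega_0=\{\psi\le g(s)\}$, which is compact, and let $M_0=\partial\Omega_0$.

With $w_\pm=\frac12(1\mp g')$, the function $\psi-g(s)$ has gradient $\sum w_\pm D\beta_\pm$ and Hessian $\sum w_\pm D^2\beta_\pm-g''\,Ds\otimes Ds$. Where $g<\rho_0$, the hypersurface $M_0$ is a piece of a horosphere. Elsewhere on $M_0$, (21) gives $|D\beta_+-D\beta_-|\le2e^{-\rho_0}$.

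By (6), $D^2\beta$ is a polynomial in $D\beta$. So for large $\rho_0$, $M_0$ is smooth and $|A-B|\le C_ne^{-\rho_0}$. Fix $\rho_0$ so that this is at most $\delta$.

The gradient flow of $\psi$ preserves $s$ and has no rest points off $\gamma$. It shows that $\Omega_0$ and its complement are connected. Hence $M_0$ is connected.

Since $\operatorname{div}D\beta_+=h$, we have
$$\mathcal V:=h|\Omega_0|=\int_{M_0}\langle D\beta_+,\nu\rangle .$$
On the two pieces of $M_0$ where $g=\rho_1$, the integrand equals $|D\psi|\ge1-e^{-2\rho_1}$. The area of these pieces is proportional to $L'$, and the remaining area does not depend on $L'$. So, given $\eta>0$, we can choose $\rho_1$ such that for every $L$ and all sufficiently large $L'$,
$$|M_0|\le(1+\eta)\mathcal V. \tag{22}$$

Now set
$$\mu=\tfrac14e^{-8(\rho_0+2)},\qquad T=\frac{\rho_0+2}\mu,\qquad C_0=h+n+2,\qquad\varepsilon=e^{-1-C_0T}.$$
Choose $\eta$ with $h\eta T+\sqrt{\eta(1+\eta)T}\le1$. Then choose $\rho_1$ as above, then $L$ with $\varepsilon\cosh L>\rho_1$, and finally $L'$ so that (22) holds.

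Suppose, for a contradiction, that (1) has a smooth, possibly immersed, solution on $[0,T]$.

**Control of $\bar H$.** Let $\beta=\beta_\pm$ and $c=\langle D\beta,\nu\rangle$. The eigenvalues of $B$ are at most $h/2$, so
$$0\le D^2\beta(\nu,\nu)\le\tfrac h2(1-c^2)\le h(1-c). \tag{23}$$
The flux $\int_{M_t}c$ has derivative $h\int(\bar H-H)=0$, so it equals $\mathcal V$ for all $t$. Hence
$$\mathcal V\le|M_t|\le(1+\eta)\mathcal V,\qquad\int_0^T\!\!\int_{M_t}(H-\bar H)^2\le\eta\mathcal V .$$
Integrating $\Delta\beta=h-D^2\beta(\nu,\nu)-Hc$ over $M_t$ gives
$$(\bar H-h)\mathcal V=\int\big(h(1-c)-D^2\beta(\nu,\nu)\big)-\int(H-\bar H)c .$$
By (23) and Cauchy–Schwarz, for $t\le T$,
$$\omega(t):=\int_0^t|\bar H-h|\le h\eta T+\sqrt{\eta(1+\eta)T}\le1 .$$

**The neck closes.** By (23) and $h\ge2$,
$$(\partial_t-\Delta)\beta=\bar Hc-h+D^2\beta(\nu,\nu)\le\omega'-(1-c)^2 .$$
Averaging over $\beta_+$ and $\beta_-$ and using (21),
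$$(\partial_t-\Delta)\psi\le\omega'-(1-|D\psi|)^2\le\omega'-\tfrac14e^{-8\psi}.$$

Since $|Ds|\le1$ and $-I\le D^2s\le I$, we have $(\partial_t-\Delta)\cosh s\ge-(|\bar H|+n+1)\cosh s$. So $\chi=\varepsilon e^{\omega+C_0t}\cosh s$ satisfies $(\partial_t-\Delta)\chi\ge\chi$.

The function $\Psi=\psi-\rho_0-\omega+\mu t-\chi$ is negative on $M_0$ by the choice of $L$. It satisfies
$$(\partial_t-\Delta)\Psi\le\mu-\tfrac14e^{-8\psi}-\chi .$$
At a zero of $\Psi$, either $\chi\ge1$ or $\psi\le\rho_0+2$. In both cases the right side is negative. By the maximum principle, $\Psi<0$ on $[0,T]$.

By uniqueness, $M_T$ is invariant under the symmetry at $\gamma(0)$. It is connected, so it contains a point with $s=0$. At that point $\chi\le1$, and $\Psi<0$ gives
$$\psi<\rho_0+2-\mu T=0 .$$
This contradicts $\psi\ge0$. So the maximal existence time is at most $T$, and $|A|$ is unbounded as that time is approached. ∎
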